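\documentclass[10pt,pra,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{times}
\usepackage{braket}
\usepackage[breaklinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spin glass entanglement transition for every highly coherent input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^ot\'e and Kourtis found an entanglement phase transition with spin glass criticality in random parity circuits acting on one stabilizer state. We prove that the transition occurs for every input whose one-shot coherence per qubit exceeds an explicit constant, whatever its correlations. The constant is $0.942$ bits for three-spin interactions and tends to zero at large interaction order. Each such input on $N$ qubits splits into at most $N$ components that do not depend on the circuit. In a typical component, the entanglement susceptibility and the order parameter jump within $O(\sqrt N)$ measurements. When the coherence per qubit tends to one bit, both follow an explicit error function, with critical exponent $\nu=2$. No splitting is needed for sufficiently coherent gapped ground states or for Haar-random states.
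\end{abstract}

\maketitle

Unitary gates spread entanglement through a quantum processor, and measurements remove it. In random circuits this competition produces phase transitions~\cite{mipt}. Their statistical mechanics descriptions usually become solvable only in special limits~\cite{statmech} or for stabilizer states. Since stabilizer states can be simulated classically, it matters whether a transition found for them survives for general states.

C\^ot\'e and Kourtis introduced a circuit ensemble in which this question can be posed sharply~\cite{CK}, and later realized it on hardware~\cite{CK2}. For the input $\ket{+}^{\otimes N}$, they showed that the entanglement entropy equals the ground-state entropy of a diluted $p$-spin model, so it inherits that model's transition. They estimated the exponent $\nu=1.8\pm0.1$ numerically. They also asked whether a stabilizer input is necessary. Their simulations of small random inputs suggested that it is not.

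The input $\ket{+}^{\otimes N}$ corresponds to random XORSAT, which is well understood. Its threshold~\cite{threshold}, clusters~\cite{MRZ,AM,IKKM} and entropy~\cite{rank,CR} are known, and Goswami derived the Gaussian scaling window of its satisfiability probability~\cite{Goswami}. Product inputs correspond to sparse parity-check codes on memoryless channels, which also have a developed theory~\cite{codes}. These analyses use the independence of the input bits. For a correlated input, an elementary entropy comparison shows that $D$ missing bits of coherence change the mean entanglement by at most $D$. This controls the critical window only if $D\ll\sqrt N$. If $D\propto N$, it does not show that any singularity survives.

In this Letter, we prove that the transition survives an extensive loss of coherence, with no other assumption on the input. It remains discontinuous, and its window contains $O(\sqrt N)$ measurements. We then obtain the exact scaling functions for all inputs with $D=o(N)$, and show that they are stable when $D/N$ is a small constant. Complete proofs are in the Supplemental Materials.

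We first fix the spin model. Let $p\ge3$ be odd; Ref.~\cite{CK} has $p=3$. The interactions $a_1,a_2,\dots$ are independent, uniformly random sets of $p$ spins out of $N$. We view them as the rows of a binary matrix $B$, and write $B_m$ for its first $m$ rows. Forbidding repeated rows makes no difference, since the first $N$ rows are distinct with high probability (w.h.p., meaning with probability tending to one). At density $\alpha=m/N$, let $d=d(\alpha)$ be the largest solution of
\begin{equation}
d=1-e^{-\lambda},\qquad \lambda=p\alpha d^{p-1}.
\end{equation}
It becomes positive at the clustering density $\alpha_d$. Beyond this point the ground states form clusters, whose number has the exponent
\begin{equation}
\Sigma(\alpha)=1-(1+\lambda)e^{-\lambda}-\alpha d^p .
\end{equation}
This function decreases to zero at the spin glass transition $\alpha_c<1$. We write $d_c$ and $\lambda_c$ for the values there, and set
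\begin{equation}
\varepsilon_p\equiv\Sigma(\alpha_d).
\end{equation}
Thus $\varepsilon_3\approx0.058$, $\varepsilon_5\approx0.255$, and $1-\varepsilon_p\sim(\ln p)/p$ at large $p$.

The circuit uses CNOT gates to write each parity $a_k\cdot x$ onto its own interaction qubit. We feed it an arbitrary state $\ket\psi=\sum_x\psi(x)\ket x$ of the spin qubits, chosen independently of $B$, and put $\mu(x)=|\psi(x)|^2$. Measuring the first $m$ interaction qubits with outcome $y$ leaves
\begin{equation}
\label{eq:state}
\frac{1}{\sqrt{\Pr(y)}}\sum_{x\,:\,B_mx=y}\psi(x)\ket{x}\ket{Bx}.
\end{equation}
As in Ref.~\cite{CK}, we include enough rows that $\rank B=N$, which is possible because $p$ is odd. Equation~\eqref{eq:state} is then a Schmidt decomposition. Its weights form the distribution $\mu$ conditioned on $B_mx=y$, which we call the posterior. The whole measurement record can be generated by drawing $X\sim\mu$ and setting $y_k=a_k\cdot X$.

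We measure entropies in bits and write $\log$ for $\log_2$. Averaged over circuits and outcomes, the entanglement entropy, entanglement susceptibility and order parameter of Ref.~\cite{CK} are
\begin{equation}
\label{eq:obs}
\begin{aligned}
S(m)&=H(X\,|\,B_m,B_mX),\\
\chi(m)&=S(m)-S(m+1),\\
q(m)&=\frac1N\sum_i\E\langle\sigma_i\rangle^2 .
\end{aligned}
\end{equation}
Here $\sigma_i=(-1)^{x_i}$, and $\langle\cdot\rangle$ is the expectation in the state~\eqref{eq:state}.

Our only hypothesis concerns
\begin{equation}
D(x)=N+\log\mu(x).
\end{equation}
Its mean is $N-H(\mu)$, where $H(\mu)$ is the relative entropy of coherence of $\ket\psi$~\cite{coherence}. We say that a sequence of inputs has \emph{deficit at most} $\varepsilon$ if $D(X)\le\varepsilon N$ w.h.p. This is the one-shot sense in which the input has $1-\varepsilon$ bits of coherence per qubit.

A general input can superpose states with different critical points, and the average~\eqref{eq:obs} then blurs their transitions. We therefore give each basis state a label $J(x)\in\{1,\dots,N\}$. We call the normalized projection of $\ket\psi$ onto $\{x:J(x)=j\}$ the \emph{sector} $j$. We write $\chi_j$ and $q_j$ for the quantities~\eqref{eq:obs} when this sector is the input. Splitting into sectors changes the mean entanglement entropy by at most $H(J)\le\log N$.

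\begin{theorem}
\label{thm:jump}
Let $\varepsilon<\varepsilon_p$, and fix $\alpha_0\in(\alpha_d,\alpha_c)$ with $\Sigma(\alpha_0)>\varepsilon$. There is $c=c(p,\alpha_0)>0$ such that every sequence of inputs with deficit at most $\varepsilon$ has labels $J$, independent of the circuit, with the following property. For any sequence $\sqrt N\ll w\ll N$, w.h.p.\ the label $j=J(X)$ satisfies $\alpha_0\le j/N\le\alpha_c+o(1)$ and
\begin{equation}
\label{eq:jump}
\begin{aligned}
\chi_j(j-w)-\chi_j(j+w)&\ge c,\\
q_j(j+w)-q_j(j-w)&\ge c.
\end{aligned}
\end{equation}
\end{theorem}

Theorem~\ref{thm:jump} is the central result. The label of a sector is its critical point, and the width of the transition in $\alpha$ is at most of order $N^{-1/2}$. For $p=3$ both phases obey a volume law, because the entropy of a typical sector is at least $(1-\varepsilon-\alpha)N-o(N)$ and $\varepsilon_3+\alpha_c<1$.

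The mechanism is the separation between clusters. After $m_0=\lfloor\alpha_0N\rfloor$ measurements, w.h.p.\ there is a set $K$ of spins such that
\begin{equation}
\label{eq:gap}
z\in\ker B_{m_0}\ \Longrightarrow\ z_K=0\ \text{ or }\ |z_K|\ge\delta N .
\end{equation}
Here $|z_K|$ is the Hamming weight of $z$ on $K$, and $\delta>0$ is a constant. This follows from a theorem of Achlioptas and Molloy~\cite{AM} and does not involve the input. For $m\ge m_0$, let $\pi_m$ be the posterior probability of the true configuration $X_K$, and let $R_m=1/\pi_m-1$ be the odds against it.

Let $\G_m$ denote the information in the first $m$ rows, their outcomes, and $X_K$. For a new row $a$, let $P_a$ and $P_a'$ be the posterior laws of $a\cdot x$ given $x_K=X_K$ and given $x_K\ne X_K$. Conditionally on $\G_m$ and $a$, the new outcome $y$ has law $P_a$, and $R_{m+1}=R_mP'_a(y)/P_a(y)$. So $\sqrt{R_m}$ is multiplied on average by
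\begin{equation}
\sum_y\sqrt{P_a(y)P_a'(y)}\le1 .
\end{equation}
If $a\subseteq K$, then $P_a$ is a point mass, and this factor is at most $1-\frac12P'_a(a\cdot X+1)$. By Eq.~\eqref{eq:gap}, every competing string $x$ differs from $X$ on at least $\delta N$ spins of $K$. For large $N$, the row lies entirely within those spins with probability at least $\kappa\equiv\delta^p/2$. In that case $a\cdot x\ne a\cdot X$, since $p$ is odd. Hence, for every input,
\begin{equation}
\label{eq:contract}
\E\big[\sqrt{R_{m+1}}\,\big|\,\G_m\big]\le(1-\kappa/2)\sqrt{R_m}.
\end{equation}

By Eq.~\eqref{eq:contract}, the spins of $K$ cannot freeze gradually. On a typical trajectory, $\pi_m$ rises from $1/N$ to $1-1/N$ within $O(\ln N)$ measurements. Before this collapse, each measurement extracts a finite amount of information about $X_K$. Afterwards it extracts almost none. The remaining part of $\chi$ can only decrease with $m$, so $\chi$ must jump. The bound on the deficit ensures that the collapse has not already happened at $m_0$.

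We next determine the shape of the transition. Let $\Phi$ be the standard normal distribution function, and define
\begin{equation}
\label{eq:omega}
\omega^2=\frac{\alpha_cd_c^p(1-d_c^p)-(1-d_c)(\lambda_c-d_c)}{d_c^{2p}}>0 .
\end{equation}

\begin{theorem}
\label{thm:scaling}
If $H(\mu)=N-o(N)$, then $j=J(X)$ satisfies $j/N\to\alpha_c$ and
\begin{equation}
\label{eq:scaling}
\begin{aligned}
\chi_j(j+t\sqrt N)&\to1-d_c^p\,\Phi(t/\omega),\\
q_j(j+t\sqrt N)&\to d_c\,\Phi(t/\omega),
\end{aligned}
\end{equation}
in probability, uniformly for bounded $t$.

Moreover, for each $\gamma>0$ there is $\varepsilon>0$ with the following property. For every sequence of inputs with deficit at most $\varepsilon$ and all large $N$, with probability at least $1-\gamma$ the two sides of Eq.~\eqref{eq:scaling} differ by at most $\gamma$ for all $|t|\le1/\gamma$.
\end{theorem}

Equation~\eqref{eq:scaling} is the scaling form of Ref.~\cite{CK}, centered at the sector's critical point, with $\nu=2$. For $p=3$, its constants are $d_c\approx0.883$, $d_c^3\approx0.689$ and $\omega\approx0.321$. A small extensive deficit can move the critical point by order $\sqrt N$ window widths, but it barely changes the curve.

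For many physical inputs, the transition is visible without any projection onto sectors.

\begin{theorem}
\label{thm:avg}
(a) Suppose the input has deficit at most $\varepsilon<\varepsilon_p$. Suppose also that it is the unique ground state of a Hamiltonian with a gap bounded below and $O(N)$ terms, each of bounded norm and acting on boundedly many qubits. Then Eq.~\eqref{eq:jump} holds for $\chi$ and $q$ themselves, at a deterministic $j$, whenever $\sqrt N\ln N\ll w\ll N$.

(b) If $H(\mu)=N-o(\sqrt N)$, then Eq.~\eqref{eq:scaling} holds for $\chi$ and $q$ themselves, with the same deterministic $j$ as for $\ket+^{\otimes N}$.
\end{theorem}

Part (a) applies to sufficiently coherent product states and outputs of constant-depth circuits, with any gates and any connectivity. Part (b) applies to a state drawn from the Haar measure or from any 2-design. Indeed, $\sum_x\mu(x)^2$ then has mean $2/(2^N+1)$, so $N-H(\mu)$ has mean below one. This settles the question about random inputs raised in Ref.~\cite{CK}.

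Three examples in the Supplemental Materials mark the limits of these results. First, some coherence is necessary. For $p=3$, each deficit above $0.176$ is attained by a product input with no transition. We do not determine the best threshold between $0.058$ and $0.176$. At large $p$, our requirement of about $(\ln p)/p$ bits per qubit is optimal up to a factor of order $\ln p$. Second, the sectors in Theorem~\ref{thm:jump} cannot be omitted, however small the positive deficit. Third, for $p=5$ some inputs covered by Theorem~\ref{thm:jump} have $\nu=1$. So Theorem~\ref{thm:scaling} does not in general extend to all $\varepsilon<\varepsilon_p$.

Our argument has several relatives. Kelly \emph{et al.}\ identified coherence as a resource that controls transitions in other monitored circuits~\cite{Kelly}. Tillich and Z\'emor showed that a large code distance forces a sharp decoding threshold under independent noise~\cite{TZ}. The collapse of $\pi_m$ resembles the all-or-nothing transitions of sparse inference~\cite{AON}. The difference here is that Eq.~\eqref{eq:contract} draws its randomness from the circuit, so $\mu$ needs no structure and we never have to evaluate its free energy.

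To conclude, the entanglement transition of Ref.~\cite{CK} is forced by the cluster geometry of the circuit on every input with enough coherence. Its scaling functions are universal near maximal coherence. Finding the optimal deficit, and an explicit range of deficits with $\nu=2$, remain open problems.

\onecolumngrid
\clearpage
\begin{center}
\textbf{\large Supplemental Materials: Spin glass entanglement transition for every highly coherent input}
\end{center}

Let $\F_m$ be generated by the first $m$ rows and their outcomes, so that $\G_m$ is generated by $\F_m$ and $X_K$. For a fresh random row $a$, we have $\chi(m)=H(a\cdot X\,|\,\F_m,a)$. Thus $\chi$ is nonincreasing and $S$ is convex. Since $\langle\sigma_i\rangle$ is a martingale in $m$, the function $q$ is nondecreasing. Constants $C$ may depend on $p$, $\alpha_0$ and $\varepsilon$. We omit integer parts, and write $O_P$ and $o_P$ for orders in probability.

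\section{Cluster geometry}

The function $A(u)=-\ln(1-u)/(pu^{p-1})$ is strictly convex on $(0,1)$, as its Laurent series shows. Its minimum is $\alpha_d$, and $d(\alpha)$ inverts its increasing branch. For $\alpha>\alpha_d$, the inequality $A'(d)>0$ reads
\begin{equation}
\label{eq:stable}
(p-1)\lambda e^{-\lambda}/d<1 .
\end{equation}
The \emph{core} of a matrix is what remains after repeatedly deleting a spin of degree at most one, together with its row if it has one. Every solution of the core equations extends to a kernel vector, by reversing the deletions. We use three published results, with $m=\alpha N$.

\begin{enumerate}
\item[(F1)] \emph{Core size} (Ref.~\cite{rank}, Theorem 1.2). For $\alpha>\alpha_d$, w.h.p.\ the core of $B_m$ has $n(\alpha)N+o(N)$ spins and $\alpha d^pN+o(N)$ rows, where $n(\alpha)=1-(1+\lambda)e^{-\lambda}$.
\item[(F2)] \emph{Separation} (Ref.~\cite{AM}, Theorem 1). For $\alpha>\alpha_d$ there is $\delta>0$ such that w.h.p.\ every $z\in\ker B_m$ has weight at most $\ln N$ or at least $2\delta N$ on the core.
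\item[(F3)] \emph{Rank formula} (Ref.~\cite{rank}, Theorem 1.1, with Poisson column degrees and row weights $1$ and $p$). Pin each spin to zero independently with probability $1-e^{-\zeta}$, where $\zeta\ge0$. The dimension of the remaining kernel of $B_m$, divided by $N$, converges in probability to $\max_{0\le u\le1}\varphi_{\alpha,\zeta}(u)$, where
\begin{equation}
\varphi_{\alpha,\zeta}(u)=e^{-\zeta-p\alpha u^{p-1}}-\alpha\big[1-pu^{p-1}+(p-1)u^p\big].
\end{equation}
\end{enumerate}
For $u>0$, the derivative $\varphi'_{\alpha,\zeta}(u)$ has the sign of $1-u-e^{-\zeta-p\alpha u^{p-1}}$. So for $\zeta=0$ and $\alpha>\alpha_d$, the only local maxima are $u=0$ and $u=d$. Their values are $1-\alpha$ and $1-\alpha-\Sigma(\alpha)$. Differentiating the second value gives $\Sigma'(\alpha)=-d^p$.

Apply (F2) at $\alpha_0$, taking $\delta<n(\alpha_0)$. The kernel vectors of core weight at most $\ln N$ form a subspace, because the sum of two of them has core weight below $2\delta N$. The mean weight in a binary subspace is half the size of its support. These vectors therefore touch at most $2\ln N$ core spins in total. Let $K$ be the core of $B_{m_0}$ without those spins. Then Eq.~\eqref{eq:gap} holds. On the exceptional event in (F2) we set $K=\emptyset$, so Eqs.~\eqref{eq:gap} and~\eqref{eq:contract} always hold.

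For $m\ge m_0$, put
\begin{equation}
V_m=\{z\in\ker B_m:z_K=0\},\qquad k_m=\dim\ker B_m-\dim V_m .
\end{equation}
Then $\pi_m=\mu(X+V_m)/\mu(X+\ker B_m)$. The number $k_m$ is the dimension of the kernel restricted to $K$, so each new row lowers it by at most one. Counting core variables and core equations gives, w.h.p.,
\begin{equation}
\label{eq:k0}
k_{m_0}\ge\Sigma(\alpha_0)N-o(N).
\end{equation}
The set $K$ lies in the core of every later matrix. Hence $V_m$ contains all kernel vectors that vanish on the core of $B_m$. Counting variables and equations outside that core, and using (F3), gives w.h.p.
\begin{equation}
\label{eq:V}
\dim V_{\alpha N}\ge\big[1-\alpha-\Sigma(\alpha)\big]N-o(N),\qquad k_{\alpha N}\le\Sigma(\alpha)N+o(N)
\qquad(\alpha_0\le\alpha\le\alpha_c).
\end{equation}

\section{Collapse of a trajectory}

Define the collapse time $\tau$ as the first $m\ge m_0$ with $\pi_m>1/2$, capped at $N$. Iterate Eq.~\eqref{eq:contract}, apply Markov's inequality with failure probability $N^{-3}$, and take a union bound. This gives, w.h.p.,
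\begin{equation}
\label{eq:uniform}
R_{m'}\le N^6e^{-\kappa(m'-m)}R_m\qquad\text{for all }m_0\le m\le m'\le N .
\end{equation}

For the input $\ket+^{\otimes N}$ we have $\pi_m=2^{-k_m}$, so its collapse time $\tau_+$ is the first $m$ with $k_m=0$. At that time $\pi_m=1$ for every input. Hence $\tau\le\tau_+$ on the same circuit. Equations~\eqref{eq:V} and~\eqref{eq:uniform} give $\tau_+\le\alpha_cN+o_P(N)$. Conversely, every row inside $K$ that arrives after $\tau_+$ depends linearly on the earlier rows. By (F3), only $o_P(N)$ of the first $\alpha_cN$ rows do so. Therefore $\tau_+/N\to\alpha_c$ in probability.

We will repeatedly use the following observation. For a distribution on $M$ points, the points of probability below $\beta/M$ have total probability at most $\beta$. Apply it to the cosets of $\ker B_m$, and to the points within a coset of $V_m$. W.h.p., for all $m_0\le m\le N$,
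\[
\mu(X+\ker B_m)\ge N^{-2}2^{-\rank B_m},\qquad \mu(X+V_m)\le N^2|V_m|\,\mu(X).
\]
Thus $\pi_m\le N^42^{D(X)-k_m}$, and so $k_\tau\le D(X)+4\log N+1$. Combine this first with Eq.~\eqref{eq:k0}, and then with Eq.~\eqref{eq:uniform} for the input $\ket+^{\otimes N}$. W.h.p.,
\begin{equation}
\label{eq:location}
\tau\ge m_0+\big[\Sigma(\alpha_0)-\varepsilon\big]N-o(N),\qquad
0\le\tau_+-\tau\le C\big[\max(D(X),0)+\ln N\big].
\end{equation}
In particular, w.h.p.\ $m_0<\tau<N$ and $R_\tau<1\le R_{\tau-1}$. Equation~\eqref{eq:uniform} then gives, w.h.p.,
\begin{equation}
\label{eq:profile}
R_m\ge N^{-6}e^{\kappa(\tau-1-m)}\quad(m_0\le m<\tau),\qquad
R_m\le N^6e^{-\kappa(m-\tau)}\quad(\tau\le m\le N).
\end{equation}

\section{Width of the critical window}

We define the label $J(x)$ as the least median of $\tau$ given $X=x$. It depends on $\mu$ and $\alpha_0$, but not on the circuit. We show that, for each fixed $T>0$,
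\begin{equation}
\label{eq:window}
\Pr\big(|\tau-J|>T\sqrt N\big)\le C/T^2+o(1).
\end{equation}
Call a random variable \emph{controlled} if it obeys a tail bound of this form. A sum of boundedly many controlled variables is controlled. We use the Efron--Stein inequality~\cite{BLM}: if $f$ is a function of independent variables and $f_k$ does not depend on the $k$th one, then $\Var f\le\sum_k\E(f-f_k)^2$.

We first treat the rows after $m_0$. Let $\ell_m=-\ln\pi_m=\ln(1+R_m)$. By Bayes' rule, deleting row $k$, with $m_0<k\le m$, changes $\ell_m$ by the logarithm of the ratio of two probabilities. These are the conditional probabilities of the observed $y_k$ given the other $m-1$ outcomes, with and without $X_K$.

Fix all the rows and let $m$ increase. Each of these probabilities ever falls below $e^{-s}$ with probability at most $2e^{-s}$. To see this, for each of the two values of $y_k$, stop when its conditional probability first falls below $e^{-s}$. This is Chung's argument~\cite{Chung}. So the supremum over $m$ of the change in $\ell_m$ has a bounded second moment. For any time $m\in[m_0,N]$ chosen as a function of $(X,B_{m_0})$, it follows that
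\begin{equation}
\label{eq:ES}
\E\Var(\ell_m\,|\,X,B_{m_0})\le CN .
\end{equation}

Let $\theta=\theta(X;a_1,\dots,a_{m_0})$ be the least median of $\tau$ given $(X,B_{m_0})$. Resample the later rows independently, obtaining $\tau'$ and $\ell'_m$. If $\tau>\theta+T\sqrt N$ and $\tau'\le\theta$, then Eq.~\eqref{eq:profile} gives $\ell_\theta-\ell'_\theta\ge\kappa T\sqrt N/2$ for large $N$. The event $\tau'\le\theta$ is conditionally independent of $\tau$ and has conditional probability at least $1/2$. Equation~\eqref{eq:ES} and Chebyshev's inequality therefore bound the upper tail of $\tau-\theta$. The same argument at time $\theta-T\sqrt N$, using the event $\tau'\ge\theta$, bounds the lower tail. So $\tau-\theta$ is controlled.

The first $m_0$ rows need a different argument, because they define $K$. Choose $\eta>0$ so small that
\[
\eta<\Sigma(\alpha_0)-\varepsilon,\qquad \alpha_0-\eta>\alpha_d,\qquad 2\big[n(\alpha_0)-n(\alpha_0-\eta)\big]<\delta .
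\]
Move the first $l=\eta N$ rows to just after row $m_0+l$. The reordered sequence has the same law, and it defines a set $\tilde K$ and a time $\tilde\tau$. Both $K$ and $\tilde K$ contain all but $o(N)$ spins of the core of the $m_0-l$ shared rows. By (F1), w.h.p.\ they differ in fewer than $\delta N$ spins.

For $m\ge m_0+l$ the two kernels coincide. By Eq.~\eqref{eq:gap}, a kernel vector then vanishes on $K$ exactly when it vanishes on $\tilde K$. The two versions of $\pi_m$ therefore agree at these times. By Eq.~\eqref{eq:location}, w.h.p.\ neither collapse occurs earlier, so $\tau=\tilde\tau$. Consequently
\[
\theta(X;a_1,\dots,a_{m_0})-\theta(X;a_{l+1},\dots,a_{l+m_0})
\]
is controlled. After $\lceil m_0/l\rceil=O(1)$ such shifts, the two lists of rows are disjoint. Hence the difference between two copies of $\theta$ that are independent given $X$ is controlled. The same then holds for two such copies $\tau,\tau''$ of the collapse time. Finally, $\Pr(|\tau-J|>u)\le2\Pr(|\tau-\tau''|>u)$, because $J$ is a conditional median. This proves Eq.~\eqref{eq:window}.

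\section{Jump of the susceptibility and order parameter}

Let $\Lambda=\Lambda(X)\in\{1,\dots,N\}$ be any label. A hat will mean that the posterior is also conditioned on $\Lambda$. W.h.p., the true label has posterior probability at least $N^{-3}$ at all times $m\le N$. Conditioning on it raises the probability of any event by a factor of at most $N^3$. So Eq.~\eqref{eq:profile} gives, w.h.p.,
\begin{equation}
\label{eq:hat}
\big|\hat\pi_m-\one\{m\ge\tau\}\big|\le N^9e^{-\kappa(|m-\tau|-1)}\qquad(m_0\le m\le N).
\end{equation}

\begin{lemma}
\label{lem:jump}
Suppose $\ln N\ll w\ll N$ and $|\tau-\Lambda|\le w/2$ w.h.p. Then Eq.~\eqref{eq:jump} holds w.h.p.\ for the sectors of $\Lambda$, with $j=\Lambda(X)$ and $c=\kappa$.
\end{lemma}

\emph{Proof.} By Eqs.~\eqref{eq:location} and~\eqref{eq:hat} and Markov's inequality, we may discard sectors of total weight $o(1)$ so that the following holds uniformly in the others: $m_0\le j-w$, $j+w\le N$, $\E\hat\pi_{j-w}\to0$ and $\E\hat\pi_{j+w}\to1$. Here and in the rest of the proof, all averages are taken within sector $j$.

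For $m\ge m_0$, write
\[
\chi_j(m)=H(a\cdot X\,|\,\G_m,a)+I_m,\qquad I_m=I(a\cdot X;X_K\,|\,\F_m,a).
\]
The first term is nonincreasing in $m$. Let $X'$ be an independent sample from the posterior, so that $\Pr(X'_K\ne X_K)=1-\E\hat\pi_m$. A row $a\subseteq K$ contributes the full entropy of its outcome to $I_m$. The binary entropy obeys $h(u)\ge4u(1-u)$, so this contribution is at least twice the probability that $a\cdot X\ne a\cdot X'$. As in the derivation of Eq.~\eqref{eq:contract}, we obtain
\[
I_m\ge2\kappa(1-\E\hat\pi_m).
\]
Next let $e_m\le1-\E\hat\pi_m$ be the error probability of the best guess of $X_K$. Revealing first whether the guess is correct, the chain rule gives $I_m\le h(e_m)+e_m$. Hence $\chi_j(j-w)-\chi_j(j+w)\ge2\kappa-o(1)$.

Similarly, $q^\circ(m)=N^{-1}\sum_i\E\big(\E[\sigma_i|\G_m]\big)^2$ is nondecreasing, and
\[
q^\circ(m)-q_j(m)=\frac1N\sum_i\E\Var\big(\E[\sigma_i|\G_m]\,\big|\,\F_m\big).
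\]
For $i\in K$, the summand equals $2\Pr(X_i\ne X'_i)$. By Eq.~\eqref{eq:gap}, the right side is thus at least $2\delta(1-\E\hat\pi_m)$. It is at most $4e_m$, as we see by comparing $\E[\sigma_i|\G_m]$ with its value at the best guess. So $q_j(j+w)-q_j(j-w)\ge2\delta-o(1)$, and $\delta\ge\kappa$. $\square$

Theorem~\ref{thm:jump} follows by taking $\Lambda=J$ and using Eqs.~\eqref{eq:location} and~\eqref{eq:window}.

\section{The circuit near the critical density}

Theorem~\ref{thm:scaling} needs three more properties of $B$ alone. We use the standard local limit of a sparse random hypergraph. This is a tree in which each spin has a Poisson number of child rows, with mean $p\alpha$, and each row has $p-1$ child spins. The fraction of spins with any given bounded-depth neighborhood converges in probability to the probability of that neighborhood on the tree.

Call every spin \emph{$0$-supported}. Call a spin \emph{$(r+1)$-supported} if it has a child row whose children are all $r$-supported. The probability $d_r$ of being $r$-supported obeys $d_{r+1}=1-\exp(-p\alpha d_r^{p-1})$, so it decreases to $d(\alpha)$. A spin is \emph{supported} if it is $r$-supported for all $r$. A row is \emph{supporting} if all its children are supported.

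\begin{lemma}
\label{lem:prop}
For $\alpha\in(\alpha_0,\alpha_c)$, w.h.p.\ there are at least $d(\alpha)N-o(N)$ spins on which all vectors of $V_{\alpha N}$ vanish.
\end{lemma}

\emph{Proof.} First use only the first $m_0$ rows. A core spin with a tree-like neighborhood has at least two rows whose other spins are $r$-supported. The density of spins with two such rows tends to $n(\alpha_0)$ as $r\to\infty$. By (F1), this locally defined set therefore differs from $K$ by a fraction of spins that vanishes as $r\to\infty$. The fraction of spins within any fixed distance of a discrepancy also vanishes. In the local limit, then, every spin with two supporting child rows belongs to $K$. Call such a spin a \emph{seed}.

A supported spin has exactly one supporting row with probability $\lambda e^{-\lambda}/d$, evaluated at $\alpha_0$. Following these unique rows downward gives a branching process, which is subcritical by Eq.~\eqref{eq:stable}. It therefore ends at seeds. So a kernel vector that vanishes on the seeds is forced to vanish on each supported spin after finitely many steps.

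Now include all $\alpha N$ rows, keeping the same seeds. Let $u$ be the probability that the root is forced to vanish by finitely many upward steps from seeds. We have just shown that $u\ge d(\alpha_0)$. The root is forced whenever all children of one of its rows are, so $u\ge1-\exp(-p\alpha u^{p-1})$, that is, $A(u)\ge\alpha$. Since $A$ increases beyond $d(\alpha_0)$, we get $u\ge d(\alpha)$. Truncating the number of steps and using local convergence completes the proof. $\square$

The next lemma says that distinct clusters are almost orthogonal near $\alpha_c$. Its proof uses Samorodnitsky's inequality~\cite{Sam}. Let $\mathcal C$ be a binary linear code. Let $P$ contain each coordinate independently with probability $1-r$, and let $\mathcal C_P$ be the subcode that vanishes on $P$. Then
\begin{equation}
\label{eq:sam}
\log\sum_{z\in\mathcal C}(2^r-1)^{|z|}\le\E_P\dim\mathcal C_P .
\end{equation}
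We recall a short proof. Single out one coordinate, give the others arbitrary weights in $[0,1]$, and write the sum as $Z_0+(2^r-1)Z_1$. A product of such weights has a nonnegative Fourier transform, so no coset outweighs its subspace, and $Z_1\le Z_0$. Concavity gives $1+(2^r-1)s\le(1+s)^r$ on $[0,1]$. The logarithm of the sum is thus at most $(1-r)\log Z_0+r\log(Z_0+Z_1)$. Repeating this for every coordinate yields Eq.~\eqref{eq:sam}.

\begin{lemma}
\label{lem:balance}
For each small $\gamma>0$ there is $\alpha_1\in(\alpha_c-\gamma,\alpha_c)$ such that the following holds w.h.p., with $m_1=\alpha_1N$. The first $m_1$ rows determine a set $\bar K\supseteq K$ with $\big||\bar K|/N-d_c\big|\le\gamma$. For $z\in\ker B_{m_1}$, the overlap $Q(z)=|\bar K|^{-1}\sum_{i\in\bar K}(-1)^{z_i}$ equals $1$ if $z_K=0$, and satisfies $|Q(z)|\le\gamma$ otherwise.
\end{lemma}

\emph{Proof.} Let $\alpha=\alpha_c-\Delta$ and $m=\alpha N$. Terms $o(\Delta)$ refer to $\Delta\to0$ after $N\to\infty$. By Lemma~\ref{lem:prop}, choose $\bar K\supseteq K$ of size $d(\alpha)N+o(N)$ on which $V_m$ vanishes. Let $\mathcal C\cong\ker B_m/V_m$ be the restriction of the kernel to $\bar K$. By Eq.~\eqref{eq:V}, $\dim\mathcal C\le[\Delta d_c^p+o(\Delta)]N$.

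Pin spins as in (F3), with $\zeta=\Delta d_c^{p-1}$. At $(\alpha_c,0)$, the function $\varphi$ has exactly two maximizers, $0$ and $d_c$. Its first-order changes at these points are $\Delta-\zeta$ and $\Delta(1-d_c^p)-\zeta(1-d_c)$, which are equal by our choice of $\zeta$. So the pinned kernel has dimension $[1-\alpha-\zeta+o(\Delta)]N$. Releasing the pins outside $\bar K$ adds at most $[\zeta(1-d_c)+o(\Delta)]N$ dimensions. Take the quotient by $V_m$ and use Eq.~\eqref{eq:V}. If $P$ is the set of pins in $\bar K$, then w.h.p.
\[
\dim\mathcal C_P\le\big[\Delta d_c^p-\zeta d_c+o(\Delta)\big]N=o(\Delta)N .
\]
Dimensions are at most $N$, so w.h.p.\ the same bound holds for $\E_P\dim\mathcal C_P$.

Apply Eq.~\eqref{eq:sam} with $r=e^{-\zeta}$, for which $\log(2^r-1)=-2\zeta+O(\zeta^2)$. A word of overlap $Q$ has weight $|\bar K|(1-Q)/2$. Together with the bound on $\dim\mathcal C$, this shows that the logarithm of the number of such words is at most
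\[
\Delta d_c^pN\big[1-\max(Q,0)\big]+o(\Delta)N .
\]

Now add $(1-\beta)\Delta N$ further rows, where $0<\beta<1$. W.h.p., $[(1-\beta)\Delta d_c^p+o(\Delta)]N$ of them lie in $\bar K$, and we condition on this number. A word of overlap $Q$ satisfies each of these rows independently with probability $(1+Q^p)/2+O(1/N)$. For $Q\ge-\gamma$, the logarithm of the expected number of surviving words of overlap $Q$ is therefore at most $\Delta d_c^pNg(Q)+o(\Delta)N$, where
\[
g(Q)=\beta-\max(Q,0)+(1-\beta)\log(1+Q^p).
\]
For $Q\le-\gamma$, the same bound holds with $g(-\gamma)$.

Nonzero words have $Q\le1-2\delta$, by Eq.~\eqref{eq:gap}. Also $\log(1+Q^p)\le\log(1+Q^2)<Q$ on $(0,1)$, because $\log(1+Q^2)$ is strictly convex there. So for small $\beta$, the function $g$ is bounded above by a negative constant on $\{-\gamma\}\cup[\gamma,1-2\delta]$. Fix such a $\beta$, and then take $\Delta$ small. A union bound over the at most $N+1$ values of $Q$ proves the lemma, with $\alpha_1=\alpha_c-\beta\Delta$. $\square$

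Gaussian fluctuations in XORSAT are known from Ref.~\cite{Goswami}. We derive the version we need, with its variance.

\begin{lemma}
\label{lem:clt}
For $\alpha>\alpha_c$ and $m=\alpha N$, the variable $(\rank B_m-\E\rank B_m)/\sqrt N$ converges in law to a centered Gaussian with variance
\[
v(\alpha)=\alpha d^p(1-d^p)-(1-d)(\lambda-d).
\]
Moreover, $v(\alpha_c)>0$.
\end{lemma}

\emph{Proof.} The mean nullity is convex in $m$. By (F3), its limit has slope $d^p-1$. So a fresh row lies in the span of $m-1$ rows with probability $d^p+o(1)$.

W.h.p., the spins of a fresh row have disjoint tree-like neighborhoods of depth $r$. Suppose one of them is not $r$-supported. Flip it, flip one child that is not $(r-1)$-supported in each of its rows, and continue downward. This process ends within depth $r$. It produces a kernel vector that violates the fresh row, so that row is not in the span. Hence the events ``the row is in the span'' and ``all its spins are $r$-supported'' differ with probability at most $d_r^p-d^p+o(1)$.

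Reveal the rows one at a time. Let $g_k(a)$ be the probability, given the first $k-1$ rows, that $a$ is in the span of the $m-1$ rows other than $a_k$. The $k$th increment of the Doob martingale of the rank is $\E_ag_k-g_k(a_k)$. It is bounded, and its conditional variance is $\E_ag_k^2-(\E_ag_k)^2$.

The quantity $\E_ag_k^2$ is the conditional probability that $a$ lies in the spans of two matrices that share their first $k-1$ rows and are otherwise independent. Use the local approximation above, letting $N\to\infty$ and then $r\to\infty$. For $k=sN$, the conditional variance converges in probability to $\rho(s)^p-d^{2p}$. Here $\rho(s)\le d$ is the probability that the root is supported in both matrices.

The number of rows at the root that are supporting in at least one matrix is Poisson, with mean $2\lambda-ps\rho^{p-1}$. Inclusion and exclusion gives
\[
1-2d+\rho=(1-d)^2e^{ps\rho^{p-1}} .
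\]
By Eq.~\eqref{eq:stable}, the right side has $\rho$-derivative below one for $\rho\le d$ and $s\le\alpha$. The solution is therefore unique. It increases continuously from $d^2$ at $s=0$ to $d$ at $s=\alpha$. The martingale central limit theorem now applies, and integration by parts gives the variance
\[
\int_0^\alpha\big(\rho^p-d^{2p}\big)\,\mathrm ds
=\alpha(d^p-d^{2p})-\int_{d^2}^{d}\ln\frac{1-2d+\rho}{(1-d)^2}\,\mathrm d\rho=v(\alpha).
\]
This identity also holds at $\alpha_c$, and its left side is positive. $\square$

\section{Finite-size scaling}
\label{sec:fss}

We now prove Theorem~\ref{thm:scaling}. Assume $H(\mu)=N-o(N)$. Since $\Pr(D<-s)\le2^{-s}$, we have $\E\max(D,0)\le N-H(\mu)+2$. Equations~\eqref{eq:location} and~\eqref{eq:window} then give $J/N\to\alpha_c$ in probability.

Fix a small $\gamma>0$, and take $m_1$ and $\bar K$ from Lemma~\ref{lem:balance}. Choose $\alpha_2\in(\alpha_c,\alpha_c+\gamma)$ with $d(\alpha_2)\le d_c+\gamma$, and set $m_2=\alpha_2N$. Fix $T>0$. We consider times $m=J+s$ with $|s|\le2T\sqrt N$. After discarding sectors of total weight $o(1)$, all these times lie strictly between $m_1$ and $m_2$. In this section every posterior is also conditioned on $J$.

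\emph{Step 1: the two phases.} Let $b_m(a)=\langle\prod_{i\in a}\sigma_i\rangle^2$. Let $\hat\chi_m$ be the posterior entropy of the outcome of a fresh row, averaged over that row, and let $\hat q_m=N^{-1}\sum_i\langle\sigma_i\rangle^2$. Their means given $J=j$ are $\chi_j(m)$ and $q_j(m)$.

Call an integer $s$ \emph{regular} if $\Pr(|\tau-J-s|\le N^{1/4})\le N^{-1/8}$. These probabilities sum to at most $2N^{1/4}+1$, so all but $O(N^{3/8})$ integers are regular. The estimates in this step are uniform over regular $s$.

By Eq.~\eqref{eq:hat}, $\E|\hat\pi_m-\one\{m\ge\tau\}|\to0$. Let $(u_i)$ be the posterior probabilities of the configurations of $K$, and let $c_m=\sum_iu_i^2$. Given the record and $J$, the variable $\hat\pi_m$ has mean $c_m$ and variance
\[
\sum_iu_i^3-c_m^2\le\sum_iu_i^2(1-u_i).
\]
The right side is the conditional mean of $\hat\pi_m(1-\hat\pi_m)$. Hence also $\E|c_m-\one\{m\ge\tau\}|\to0$.

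Let $X,X'$ be independent posterior samples. The average of $b_m(a)$ over $a\subseteq\bar K$ is $\langle Q(X+X')^p\rangle+O(1/N)$. The average of $\langle\sigma_i\rangle^2$ over $i\in\bar K$ is $\langle Q(X+X')\rangle$. By Lemma~\ref{lem:balance}, both averages are $c_m+O(\gamma)$ w.h.p.

For the other rows and spins, we look ahead to time $m_2$. For every deterministic $m$,
\[
H(X|J)-\E\rank B_m\le H(X\,|\,\F_m,J)\le N-\E\rank B_m ,
\]
and $H(X|J)=N-o(N)$. The middle term is convex in $m$, so (F3) gives $\E\hat\chi_{m_2}\to1-d(\alpha_2)^p$. Since $\tau_+<m_2$ w.h.p., the spins of $\bar K$ are frozen at time $m_2$. The rows inside $\bar K$ then have zero entropy, and they make up a fraction $d_c^p+O(\gamma)$ of all rows. The remaining rows must therefore have mean entropy $1-O(\gamma)$. An outcome with squared bias $b$ has entropy at most $1-b/(2\ln2)$, so
\[
\E\big[b_{m_2}(a)\one\{a\not\subseteq\bar K\}\big]=O(\gamma)+o(1).
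\]
Restricting to rows with exactly one spin outside $\bar K$ gives the same bound for $N^{-1}\E\sum_{i\notin\bar K}\langle\sigma_i\rangle^2$. Squared posterior means are submartingales, and both $\bar K$ and $J$ are known at time $m_1$. So the two bounds also hold at time $m=J+s$.

Combining the two cases,
\begin{equation}
\label{eq:bias}
\E\big|b_m(a)-\one\{a\subseteq\bar K\}\one\{m\ge\tau\}\big|=O(\gamma)+o(1),
\end{equation}
and likewise for single spins. The entropy of an outcome is a continuous function of $b$, equal to $1$ at $b=0$ and to $0$ at $b=1$. Since $\gamma$ is arbitrary,
\begin{equation}
\label{eq:phases}
\E\big|\hat\chi_m-1+d_c^p\one\{m\ge\tau\}\big|\to0,\qquad
\E\big|\hat q_m-d_c\one\{m\ge\tau\}\big|\to0 .
\end{equation}

\emph{Step 2: fluctuations on either side.} Let $L_m=-\log\mu^J(X+\ker B_m)$, where $\mu^J$ is the distribution of the sector containing $X$. Deleting a row lowers $L_m$ by the surprisal $\xi$ of its outcome given the other outcomes. For a binary outcome with squared bias $b$,
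\begin{equation}
\label{eq:xi}
\E(\xi-1)^2\le Cb,\qquad \E\xi^2\le C\sqrt{1-b}.
\end{equation}
Choose regular integers $s_\pm=\pm T\sqrt N+o(\sqrt N)$. Put $m_\pm=J+s_\pm+1$ and $\eta=(\gamma+T^{-2})^{1/2}$. We claim that
\begin{equation}
\label{eq:twovar}
\E\Var(L_{m_-}|X)+\E\Var(L_{m_+}-\rank B_{m_2}\,|\,X)\le[C\eta+o(1)]N .
\end{equation}

Given $X$, the rows are independent and identically distributed. In the Efron--Stein inequality, each of the first $m_\pm$ rows therefore contributes the same amount as row $m_\pm$. For the first variance, take $f_k$ to be one plus the value of $L_{m_-}$ with row $k$ deleted. Each row then contributes $\E(\xi-1)^2$, which is $O(\eta^2)+o(1)$ by Eqs.~\eqref{eq:window}, \eqref{eq:bias} and~\eqref{eq:xi}.

For the second variance, delete row $k$ from both terms. The rows after $m_+$ contribute at most $m_2-m_1\le2\gamma N$ in total. The row $a=a_{m_+}$ contributes $\E(\xi-\iota)^2$, where $\iota$ indicates that $a$ is outside the span of the other $m_2-1$ rows. The same three equations give $\E(\xi-\one\{a\not\subseteq\bar K\})^2=O(\eta)+o(1)$. The other rows freeze $\bar K$ w.h.p., so $\iota\le\one\{a\not\subseteq\bar K\}$ w.h.p. Since $\E\iota\to1-d(\alpha_2)^p$, these two indicators differ with probability $O(\gamma)+o(1)$. This proves Eq.~\eqref{eq:twovar}.

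\emph{Step 3: matching the two sides.} The increments $L_{m+1}-L_m$ have conditional means $\hat\chi_m$ and bounded conditional variances. Hence
\[
L_{m_+}-L_{m_-}=\sum_{m_-\le m<m_+}\hat\chi_m+O_P(N^{1/4}).
\]
The event $m_-\le\tau\le m_+$ has probability at least $1-C/T^2-o(1)$. The irregular times contribute $O(N^{3/8})$ to the sum, so on this event Eq.~\eqref{eq:phases} gives
\[
L_{m_+}-L_{m_-}=(m_+-m_-)-d_c^p(m_+-\tau)+o_P(\sqrt N).
\]
Together with Eq.~\eqref{eq:twovar}, this shows that for some function $G$ of $X$ alone,
\begin{equation}
\frac{\tau-G(X)}{\sqrt N}=\frac{\rank B_{m_2}-\E\rank B_{m_2}}{d_c^p\sqrt N}+Z .
\end{equation}
The error $Z$ tends to zero in probability when we let first $N\to\infty$ and then $T\to\infty$ and $\gamma\to0$.

The rank is independent of $X$, and $v(\alpha_2)/d_c^{2p}\to\omega^2$ as $\gamma\to0$. By Lemma~\ref{lem:clt}, the conditional law of the left side given $X$ approaches a centered Gaussian of variance $\omega^2$, in probability, in the same order of limits. This Gaussian has zero as its unique median. Since $J$ is a conditional median of $\tau$, we may replace $G(X)$ by $J$. The resulting statement no longer involves $T$ or $\gamma$:
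\begin{equation}
\label{eq:gauss}
\Pr\big(\tau\le J+t\sqrt N\,\big|\,X\big)\to\Phi(t/\omega)\quad\text{in probability}.
\end{equation}
Averaging Eqs.~\eqref{eq:phases} and~\eqref{eq:gauss} within sectors proves Eq.~\eqref{eq:scaling} along regular integers. The functions $\chi_j$ and $q_j$ are monotone and the limits are continuous. So the convergence holds uniformly for all bounded $t$.

\emph{Step 4: stability.} Keep $\alpha_0$ fixed, and suppose the last assertion of Theorem~\ref{thm:scaling} fails for some $\gamma$. Then there are increasing sizes $N_k$ and inputs that violate its conclusion and satisfy $\Pr(D>N_k/k)\le1/k$. Since $D\le N$ always, these inputs have $N_k-H(\mu)\le2N_k/k$. This contradicts the convergence just proved. $\square$

\section{Inputs that need no sectors}

We first prove Theorem~\ref{thm:avg}(a). Let $f(x)$ change by at most one when a bit is flipped, and view $f$ as a diagonal operator. If $\ket\psi$ is the unique ground state of $\mathcal H$, with gap $g$, the standard double-commutator bound gives
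\begin{equation}
\label{eq:poincare}
g\Var_\mu f\le\tfrac12\bra\psi[f,[\mathcal H,f]]\ket\psi=O(N).
\end{equation}
For the last step, consider a term of $\mathcal H$ acting on $k$ qubits. Write $f=f_0+f_1$, where $f_0$ does not depend on those bits and $\|f_1\|\le k$. Since $f_0$ commutes with both the term and $f_1$, only $f_1$ contributes.

The rest is a blowing-up argument in the spirit of Ref.~\cite{AGK}. Fix a small $\beta>0$, and let $j$ be the least integer with $\Pr(J\le j)\ge\beta$. Put $m=j+T\sqrt N$ and
\[
\Omega=\{x:\ \Pr(\pi_m>1/2\,|\,X=x)\ge1-\beta\}.
\]
For $T=T(\beta)$ large, Eqs.~\eqref{eq:profile} and~\eqref{eq:window} and Markov's inequality give $\mu(\Omega)\ge\beta/2$. Apply Eq.~\eqref{eq:poincare} to the Hamming distance from $\Omega$. With probability at least $1-\beta$, the string $X$ lies within distance $r=O_\beta(\sqrt N)$ of $\Omega$.

For each string $z$ of weight at most $r$, consider the record $y+B_mz$. Take the configuration of $K$ that has posterior probability above $1/2$ for this record, if there is one, and add $z_K$ to it. This gives a list of at most $(N+1)^r$ configurations, determined by $\F_m$. The list contains $X_K$ with probability at least $1-2\beta$. Hence $\pi_m\ge\beta(N+1)^{-r}$ with probability at least $1-3\beta$. Equation~\eqref{eq:uniform} then gives $\tau\le m+O_\beta(\sqrt N\ln N)$, outside a further event of probability $o(1)$.

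On the other side, $\Pr(J<j)<\beta$, and $\tau-J$ obeys Eq.~\eqref{eq:window}. So an interval of length $O_\beta(\sqrt N\ln N)$ contains $\tau$ with probability $1-O(\beta)$. Thus $\tau$ is within $O_P(\sqrt N\ln N)$ of its unconditional median. Lemma~\ref{lem:jump}, with $\Lambda$ equal to this constant, proves part (a).

For part (b), Eq.~\eqref{eq:location} gives $\tau=\tau_++o_P(\sqrt N)$. The label $J_+$ of the input $\ket+^{\otimes N}$ is constant, because $\tau_+$ does not depend on $X$. By Eq.~\eqref{eq:gauss} for that input, $(\tau-J_+)/\sqrt N$ converges to a centered Gaussian of variance $\omega^2$. Step 1 of Sec.~\ref{sec:fss} applies to any label that is $\alpha_cN+o_P(N)$. Applying it to the constant label $J_+$, and using monotonicity as before, proves part (b). $\square$

\section{Limits of universality}

\emph{Too little coherence.} The input $\ket+^{\otimes(1-\varepsilon)N}\ket0^{\otimes\varepsilon N}$ has deficit $\varepsilon$. Its entropy density is given by (F3) with $e^{-\zeta}=1-\varepsilon$. For $\alpha>0$, the maximizer solves
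\[
p\alpha=u^{1-p}\ln\frac{1-\varepsilon}{1-u}.
\]
The derivative of the right side has the sign of $u/(1-u)-(p-1)\ln[(1-\varepsilon)/(1-u)]$. This expression is smallest at $1-u=1/(p-1)$. It is therefore always positive if
\[
1-\varepsilon<\frac{e^{(p-2)/(p-1)}}{p-1}.
\]
In that case the maximizer is unique and analytic in $\alpha$, and there is no transition. The right side is about $0.8244$ for $p=3$, and is asymptotic to $e/p$ at large $p$.

\emph{Blurred critical points.} Fix any $\varepsilon\in(0,1)$. Let $\mu$ be the equal mixture of the distributions above with $0,1,\dots,\varepsilon N$ pinned spins, and take $\psi=\sqrt\mu$. This input has deficit at most $\varepsilon$. Revealing the number of pins changes $S$ by $O(\log N)$. So the limiting entropy density is an average of $\max_u\varphi_{\alpha,\zeta}(u)$ over a continuous distribution of $\zeta$.

At a maximizer, $\partial_\zeta\varphi=u-1$. Two distinct maximizers therefore produce a kink in $\zeta$. The maximum is convex in $\zeta$, so for each $\alpha$ this happens for at most countably many $\zeta$. For every other $\zeta$ the maximizer is unique, and the maximum is differentiable at $\alpha$. By dominated convergence, the averaged entropy density is differentiable at every $\alpha>0$. It is also convex, so $\chi(\alpha N)$ has a continuous limit. Thus Theorem~\ref{thm:jump} fails without sectors.

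\emph{A different exponent.} For $p=5$ we have $1-\varepsilon_5\approx0.745$ and $\alpha_c\approx0.992$. Choose $r$ between these values. Let the input be the uniform superposition over the column space of a uniformly random binary $N\times rN$ matrix $U$. W.h.p.\ its deficit is $1-r<\varepsilon_5$. At any fixed density below $\alpha_c$, the rows $a_k$ are linearly independent w.h.p.~\cite{threshold}. The vectors $a_kU$ are then independent and uniform in $\mathbb F_2^{rN}$. For typical $U$, the susceptibility therefore falls from $1-o(1)$ to $o(1)$ between $rN-w$ and $rN+w$, for any given $w\to\infty$. The window in $\alpha$ has width of order $1/N$, so $\nu=1$.

\end{document}
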